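\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\hf}{\hat f}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On Superefficiency of Least Squares beyond the Donsker Regime,\\ with Application to Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the non-Donsker regime Least Squares can be minimax suboptimal, although its variance is at most the minimax rate. We show in two basic models that the variance is smaller than the minimax rate by a power of $n$, \emph{at every regression function}. For Lipschitz regression on the torus in dimension $d\ge5$, the maximal variance has exact order $n^{-2/d}$, the rate of interpolation from noiseless data. For estimating a convex body from noisy support function measurements in dimension $d\ge6$, it is $O(n^{-4/(d+3)-c(d)})$. At the Euclidean ball the whole risk is $\tilde O(n^{-4/(d+2+4/(d-1))})$. This disproves the suggestion of Kur, Rakhlin and Guntuboyina that the rate there equals the minimax rate $n^{-4/(d+3)}$.
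\end{abstract}

\paragraph{keywords} Non-parametric regression, Least Squares, variance, support function, optimal transport, non-Donsker regime

\section{Introduction and main results}

We observe $Y_i=f^*(X_i)+\xi_i$ for $i\le n$. The $X_i$ are i.i.d.\ with law $P$, the $\xi_i$ are i.i.d.\ $N(0,1)$ and independent of the design, and $f^*$ lies in a known convex class $\F$. Write $P_n$ for the average over the pairs $(X_i,\xi_i)$, $Q$ for the law of one pair, and $\|\cdot\|$, $\|\cdot\|_n$ for the population and empirical $L^2$ norms. A Least Squares Estimator (LSE) $\hf$ is any measurable maximizer over $\F$ of
\[
J(f)=P_n\big[\xi(f-f^*)-\tfrac12(f-f^*)^2\big].
\]
Its risk is the sum of a squared bias and a variance:
\[
\E\|\hf-f^*\|^2=\|\bar f-f^*\|^2+V,\qquad\text{where }\ \bar f=\E\hf,\quad g=\hf-\bar f,\quad V=\E\|g\|^2 .
\]

Suppose that the $\epsilon$-entropy of $\F$ has order $\epsilon^{-p}$ with $p>2$. The minimax risk then has order $n^{-2/(2+p)}$ \cite{YB}, while the classical guarantee for the LSE is $n^{-1/p}$ \cite{BM}. Kur, Rakhlin and Guntuboyina \cite{KRG} showed that this slow rate is attained, up to logarithms, in the estimation of convex bodies. Their hard instances approximate a function $f_0$ whose neighborhoods are as rich as the whole class, and they suggested that the rate at $f_0$ itself may equal $n^{-2/(2+p)}$. Kur, Putterman and Rakhlin \cite{KPR} later proved, under general conditions, that $V$ is at most the minimax rate, so that any suboptimality comes from the bias. Their general lower bound on the maximal variance, in fixed design, is the square of the minimax rate.

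How large, then, is the random error of the LSE? We show that for Lipschitz functions and for support functions it is polynomially below the minimax rate, uniformly in $f^*$. So whenever the risk is of minimax order or worse, the variance is a vanishing fraction of it. Where the bias is removed by symmetry, as at $f_0$, the LSE is \emph{superefficient}: it beats the minimax rate of the class by a power of $n$.

Our general tool compares the fluctuations of $\hf$ with its response to \emph{deterministic} perturbations. Fix a weight $u:\R\to[0,2]$. For a deterministic function $w$, define the response
\[
S(w)=\E\max_{f\in\F}\Big\{J(f)-J(\hf)+P_n\big[u(\xi)\,w\,(f-\hf)\big]\Big\}.
\]
Since $J(f)-J(\hf)\le-\frac12\|f-\hf\|_n^2$ on a convex class, we always have $0\le S(w)\le2\|w\|^2$.

\begin{theorem}\label{t:gen}
Let $W$ be a data-dependent function that takes finitely many values and whose law has Shannon entropy at most $H$, where $H\ge1$. Put $\Gamma=(\xi+f^*-\bar f+u(\xi)W-g/2)\,g$ and suppose that $\E P_n\Gamma^2+\E Q\Gamma^2\le t^2$. Then, for an absolute constant $C$,
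\[
\E P_n\big[u(\xi)(W-\E W)\,g\big]\le \E S(W)+Ct\sqrt{H/n}.
\]
\end{theorem}

The trivial bound on $S$ already shows that only the complexity of the \emph{output} of the LSE matters.

\begin{corollary}\label{c:comp}
Let $\F$ be uniformly bounded. Let $\psi$ be a uniformly bounded data-dependent function with finitely many values and entropy at most $H$, where $H\ge1$. If $\E\|\hf-\psi\|^2+\E\|\hf-\psi\|_n^2\le\delta^2$, then
\[
V+\E\|g\|_n^2\lesssim\delta^2+H\log n/n .
\]
\end{corollary}

With a uniform net of $\F$ this recovers the bound of \cite{KPR}, up to a logarithm. To go further one must show either that $S$ is much smaller than its trivial bound, or that $\hf$ is much simpler than a typical member of $\F$. The first route gives a sharp result for Lipschitz regression, where $p=d$.

\begin{theorem}\label{t:lip}
Let $P$ be uniform on the torus $\R^d/\mathbb Z^d$ and let $\F$ be the class of all $1$-Lipschitz functions. If $d\ge5$, then
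\[
\sup_{f^*\in\F}V\asymp n^{-2/d}.
\]
The lower bound holds at every $f^*$ with $\Lip(f^*)\le\frac12$. If $f^*$ is constant, then $\E\|\hf-f^*\|^2\asymp n^{-2/d}$. For $d=3,4$ we have $\sup_{f^*}V\lesssim n^{-1/2}\log^3n$.
\end{theorem}

The minimax rate here is $n^{-2/(d+2)}$. The rate $n^{-2/d}=n^{-2/p}$ is the square of the bound of \cite{BM}, and it is the minimax rate \emph{without noise}. Thus for $d\ge5$ the LSE agrees with a deterministic function up to the resolution of the design. The second route is taken for convex bodies in Section~\ref{s:app}.

\subsection{The ideas behind the results}

In the non-Donsker regime, the LSE gains most of its objective by fitting the noise at the scale $\ell$ of the spacing between design points. The size of this gain depends in a strictly concave way on the shape of the fit at larger scales, so it acts as a roughness penalty. Heuristically, the penalty has bandwidth $\sqrt\ell$, far above the minimax bandwidth. It creates the bias, and it also suppresses the variance. The comparison of such a stiffness with a random force goes back to Imry and Ma \cite{IM}; see \cite{DEHP} for rigorous results on random surfaces.

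For Lipschitz functions we obtain the stiffness from an identity in law. Perturbing the responses by $w$ is equivalent to moving the design points with positive and negative noise in opposite directions. The dual of Least Squares is a transport problem, whose cost is semiconcave in the positions of the points. For support functions we cut the fit into pieces and deform each piece by a measure-preserving map. This improves the objective unless the curvature of the fit is nearly constant, up to a scalar factor, on most patches where it is nondegenerate.

Some structure beyond $p>2$ is needed. For a hyperrectangle in the Gaussian sequence model the LSE clips each coordinate, and its variance at the center has the minimax order.

\subsection{Discussion: earlier work}

The best earlier uniform variance bounds that we know of are of minimax order. They are those of \cite{KPR} and the pointwise bound of Wang \cite{Wang} for Lipschitz regression on the cube. Wang also proved that the worst-case risk in that model has order $n^{-1/d}$ for $d\ge3$, and found the risk at a linear function of maximal slope. The threshold $d=5$ of Theorem~\ref{t:lip} also appears in the fluctuations of random matching \cite{Feng}.

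The work closest to Section~\ref{s:app} is that of Cheng and Zhang \cite{CZ} on convex regression on the cube. At smooth strongly convex functions they show that the risk is below the minimax rate for $d=5,6$, and above it for $d\ge7$ because of the boundary. They identify the gain from fitting noise with the integral of the $d$th root of the Hessian determinant, using linear changes of variables and averages of translated fits. We use the same functional and similar devices. Our variance bound makes no assumption on $f^*$ and holds in every non-Donsker dimension. The coupling behind Theorem~\ref{t:gen} is due to Marton \cite{Marton}.

\section{Application: Least Squares for convex bodies from noisy support function measurements}\label{s:app}

Let $P$ be uniform on $\mathbb S^{d-1}$, let $B_d$ be the unit ball, and let $\F$ consist of the support functions $h_K(x)=\max_{z\in K}\langle z,x\rangle$ of the nonempty compact convex sets $K\subset2B_d$. Here $p=(d-1)/2$ \cite{Bro}. For $d\ge6$ the minimax rate is $n^{-4/(d+3)}$ \cite{Gun}, and the worst-case risk of the LSE is $n^{-2/(d-1)}$ up to logarithms \cite{GKM,KRG}.

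\begin{theorem}\label{t:conv}
For every $d\ge6$ there is $c(d)>0$ such that
\[
\sup_{f^*\in\F}V\lesssim n^{-\frac4{d+3}-c(d)}.
\]
\end{theorem}

In this model the function $f_0$ of \cite{KRG} is the support function of the ball. There we bound the whole risk, with an explicit exponent.

\begin{theorem}\label{t:ball}
Let $d\ge6$ and $f^*=h_{B_d}\equiv1$. Then
\[
n^{-\frac4{d-1}}\lesssim\E\|\hf-f^*\|^2\lesssim n^{-\frac{4}{d+2+4/(d-1)}}\log^2n .
\]
\end{theorem}

Since $4/(d-1)<1$, the upper bound is polynomially below the minimax rate for every $d\ge6$. The exact exponent remains open for convex bodies, and the constant $c(d)$ given by our proof is very small. By analogy with Theorem~\ref{t:lip} we conjecture that the rate at the ball is $n^{-1/2}+n^{-4/(d-1)}$, up to logarithms.

The restriction to $2B_d$ serves to make the moments finite. If $K^*\subset B_d$, then with probability tending to one $\hf\le3/2$ and the design is dense. On this event the minimizers over $\F$ are exactly the minimizers over all compact convex sets.

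\section{Proofs}

\paragraph{Notation}
The constants $c,C$, and those hidden in $\lesssim$, depend only on the dimension, or in general statements on the assumed uniform and entropy bounds. We take $n$ large. The sample is $\omega=(X_i,\xi_i)_{i\le n}$, and primes on $P_n$ or $J$ refer to a sample $\omega'$ with the same law.

\subsection{Proofs of Theorem \ref{t:gen} and Corollary \ref{c:comp}}

\begin{lemma}[Decoupling]\label{l:dec}
Let $v$ be a discrete function of $\omega$ with entropy at most $H$, where $H\ge1$. Let $\Gamma$ be a function of $(x,\xi)$ that depends on $\omega$ and satisfies $\E P_n\Gamma^2+\E Q\Gamma^2\le t^2$. On an extended probability space there is a sample $\omega'\sim Q^n$, independent of $v$, such that
\[
|\E P_n\Gamma-\E P_n'\Gamma|\le Ct\sqrt{H/n}.
\]
\end{lemma}

\begin{proof}
Let $k\ge0$ be the least integer with $Q\Gamma^2\le4^kt^2$. Then $\E4^k\le5$, so $k$ has bounded entropy, and we append it to $v$. Write $Z_i=(X_i,\xi_i)$. Let $q_i$ be the density with respect to $Q$ of $Z_i$ given $(v,Z_{<i})$, and let $\mathrm{KL}_i=Q(q_i\log q_i)$. By the chain rule, $\sum_i\E\,\mathrm{KL}_i\le CH$.

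Put $a_i=(1-1/q_i(Z_i))_+$ and $\tau_i=Q(1-q_i)_+$. Given $\omega$, and independently for each $i$, keep $Z_i'=Z_i$ with probability $1-a_i$. Otherwise draw $Z_i'$ from the density $(1-q_i)_+/\tau_i$. Given $(v,Z_{<i},Z'_{<i})$, the variable $Z_i$ has density $q_i$, and hence $Z_i'\sim Q$. Thus $\omega'\sim Q^n$ is independent of $v$, and
\[
\E\big[\Gamma(Z_i)-\Gamma(Z_i')\mid\omega\big]=a_i\Gamma(Z_i)-\frac{a_i}{\tau_i}\,Q\big[\Gamma(1-q_i)_+\big].
\]
We have $\E[a_i\mid v,Z_{<i}]=\tau_i$. The inequality $q\log q-q+1\ge(q-1)^2/(2\max(q,1))$ shows that both $\E[a_i^2\mid v,Z_{<i}]$ and $Q(1-q_i)_+^2$ are at most $2\mathrm{KL}_i$. The second term in the display therefore has absolute mean at most $\E[2^kt\sqrt{2\mathrm{KL}_i}]$. Sum over $i$ and apply Cauchy--Schwarz to each of the two terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Note that $P_n\Gamma=J(\hf)-J(\bar f)+P_n[uWg]$. Apply Lemma~\ref{l:dec} with $v=W$. As $\omega'$ is independent of $W$,
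\[
\E P_n'\Gamma\le\E\max_{f\in\F}\big\{J'(f)-J'(\bar f)+P_n'[uW(f-\bar f)]\big\}
=\E S(W)+\E[J(\hf)-J(\bar f)]+\E P_n[u\,(\E W)\,g].
\]
Subtracting the last two terms from $\E P_n\Gamma$ proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:comp}]
Let $T^2=V+\E\|g\|_n^2$. Lemma~\ref{l:dec} with $v=\psi$ and $\Gamma=(\psi-\bar f)^2$ gives
\[
T^2\lesssim\E\|g\|_n^2+\delta^2+(T+\delta)\sqrt{H/n}.
\]
Now apply Theorem~\ref{t:gen} with $u=1$ and $W=\theta(\psi-\bar f)$, where $0<\theta<1$. Since $\max_i\xi_i^2\lesssim\log n$ outside an event of probability $n^{-10}$, we may take $t=C(T+1/n)\sqrt{\log n}$. Using $S(w)\le2\|w\|^2$,
\[
\E\|g\|_n^2\lesssim\delta T+\theta(T^2+\delta^2)+\theta^{-1}(T+1/n)\sqrt{H\log n/n}.
\]
Combine the two displays and take $\theta$ to be a small constant.
\end{proof}

We also need a standard chaining bound.

\begin{lemma}\label{l:ch}
Let $\mathcal G$ be a uniformly bounded class whose $\delta$-entropy in the uniform norm is $\lesssim\delta^{-p}$, with $p>2$. If $\zeta=\zeta(X,\xi)$ and $\E[\zeta\mid X]=0$, then
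\[
\E\sup_{f\in\mathcal G}|P_n\zeta f|\lesssim n^{-1/p}(\E\zeta^2)^{1/2}.
\]
If also $\log|\mathcal G|\lesssim\delta_0^{-p}$, then $n^{-1/p}$ may be replaced by $n^{-1/2}\delta_0^{1-p/2}$.
\end{lemma}

\begin{proof}
Symmetrize. Given the data, the process is sub-Gaussian for the metric $n^{-1/2}\|\zeta\|_n\|\cdot\|_\infty$. Dudley's integral truncated at $\delta$ gives $\delta P_n|\zeta|+n^{-1/2}\|\zeta\|_n\delta^{1-p/2}$, and we take $\delta=n^{-1/p}$. For the finite class no truncation is needed.
\end{proof}

\subsection{Proof of Theorem \ref{t:lip}}

Let $d\ge3$, $\ell=n^{-1/d}$ and $\bar\xi=P_n\xi$. Since $\F$ is closed under adding constants, $P_n(\hf-f^*)=\bar\xi$, and so $|\hf-f^*|\lesssim1+|\bar\xi|$. Lemma~\ref{l:ch} applies with $p=d$ to $2$-Lipschitz functions that vanish at a fixed point. An additive constant of bounded second moment contributes only $O(n^{-1/2})(\E\zeta^2)^{1/2}$. In particular, $J(\hf)\ge0$ gives
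\begin{equation}\label{e:basic}
\E\|\hf-f^*\|_n^2\lesssim\ell .
\end{equation}
Let $\gamma$ be the standard normal density, and choose the weight $u(\xi)=\gamma(\xi)^{-1}\int_{|\xi|}^\infty\gamma$. It is positive, Lipschitz and less than $2$, and $\E u(\xi)=\E|\xi|$. The key estimate is the following.

\begin{lemma}\label{l:resp}
Let $w$ be smooth, with $Pw=0$ and $|w|\le\frac12$. Put $\eta=-\nabla\Delta^{-1}w$. For every $f^*\in\F$,
\[
S(w)\lesssim\|\eta\|^2/\ell+\ell\,\|w^2\|+\ell^2 .
\]
\end{lemma}

\begin{proof}
Let $Q_\pm$ have density $1\pm w(x)\sgn\xi$ with respect to $Q$. Put $\Psi(\omega)=\max_fJ(f)$ and
\[
\Delta_2=\E_{Q_+^n}\Psi+\E_{Q_-^n}\Psi-2\E_{Q^n}\Psi .
\]
We realize $Q_\pm$ in two ways.

\emph{Step 1: moving the noise.} Given $X=x$, the increasing map that sends $\gamma$ to $(1\pm w(x)\sgn)\gamma$ is the time-one map of $\dot\xi=\pm w(x)u(\xi)/(1\pm tw(x)\sgn\xi)$. Write it as $\xi\mapsto\xi+\zeta^\pm$. Then $\zeta^\pm\mp uw$ is $O(w^2)$ and has conditional mean zero given $X$. Define
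\[
B(\zeta)=\max_{f\in\F}\{J(f)-J(\hf)+P_n\zeta(f-\hf)\}\ge0 .
\]
Let $f_w$ attain $B(uw)$. Then $f_w-\hf$ is $2$-Lipschitz and has empirical mean $P_n(uw)$, so it is bounded. By Lemma~\ref{l:ch},
\[
S(w)\le\E B(\zeta^+)+\E P_n[(uw-\zeta^+)(f_w-\hf)]\le\E B(\zeta^+)+C\ell\|w^2\|.
\]
By the definition of $B$ and the same lemma,
\[
\E B(\zeta^+)+\E B(\zeta^-)=\Delta_2-\E P_n[(\zeta^++\zeta^-)(\hf-f^*)]\le\Delta_2+C\ell\|w^2\|.
\]
It remains to bound $\Delta_2$.

\emph{Step 2: moving the design.} We have $\operatorname{div}\eta=-w$ and $\|\nabla\eta\|=\|w\|$. The flow of $\dot x=\pm\eta(x)/(1\pm tw(x))$ carries $P$ to $(1\pm tw)P$ at time $t$; this is Moser's construction \cite{Moser}. Write its time-one map as $x\mapsto x+d_\pm(x)$. The densities along the flow are at most $3/2$, and
\[
|\dot x_t\mp\eta(x_0)|\lesssim|\eta w|(x_t)+\int_0^1\big(|\nabla\eta||\eta|\big)(x_s)\,ds .
\]
It follows that
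\begin{equation}\label{e:disp}
\|d_\pm\|\lesssim\|\eta\|,\qquad P|d_++d_-|\lesssim\|\eta\|\|w\| .
\end{equation}
Let $X_i^\pm=X_i+d_{\pm\sgn\xi_i}(X_i)$ and $Y_i^\pm=f^*(X_i^\pm)+\xi_i$. The pairs $(X_i^\pm,\xi_i)$ are i.i.d.\ with law $Q_\pm$. We have $\Psi=\frac12P_n\xi^2-R$, where $R=\frac12\min_f\|Y-f\|_n^2$. Therefore $\Delta_2=\E[2R-R^+-R^-]$, with $R^\pm$ computed from the displaced samples.

Let $r_i=Y_i-\hf(X_i)$. These residuals sum to zero, and $\hf$ maximizes $P_nrf$ over $\F$. By Kantorovich--Rubinstein duality, there is a coupling $\pi$ of the positive and negative parts of $r/n$ such that
\[
R=P_n[rY-r^2/2]-\sum_{i,j}\pi_{ij}\dist(X_i,X_j).
\]
With the same $r$ and $\pi$, the right side evaluated on a displaced sample is a lower bound for $R^\pm$. This uses $a^2/2\ge ra-r^2/2$ and the Lipschitz property.

Let $\delta_i$ be the distance from $X_i$ to the nearest other design point. Apply the inequality $|z+a|\le|z|+\langle z,a\rangle/|z|+|a|^2/(2|z|)$, where $z$ is a shortest lift of $X_i-X_j$ and $a$ is its displacement. As $|z|\ge\max(\delta_i,\delta_j)$, we obtain
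\[
2R-R^+-R^-\le-P_n[r\beta]+\frac1n\sum_i|r_i|\Big(|d_++d_-|+\frac{|d_+|^2+|d_-|^2}{\delta_i}\Big)(X_i),
\]
where $\beta(x)=f^*(x+d_+(x))+f^*(x+d_-(x))-2f^*(x)$.

Now $|r_i|\lesssim1+|\xi_i|+|\bar\xi|$, a bound that is independent of the design, and $\E[1/\delta_i\mid X_i]\lesssim1/\ell$. By \eqref{e:disp}, the second term has mean $\lesssim\|\eta\|\|w\|+\|\eta\|^2/\ell$. In the first term, $r=\xi-(\hf-f^*)$ and $\E P_n\xi\beta=0$. Since $\|\beta\|\lesssim\|\eta\|$, its mean is $\lesssim\sqrt\ell\,\|\eta\|$ by \eqref{e:basic}. Altogether,
\[
\Delta_2\lesssim\|\eta\|^2/\ell+\ell\|w\|^2+\ell^2 ,
\]
and $\|w\|^2\le\|w^2\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lip}]
\emph{Comparison of norms.} Put $T^2=V+\ell^2$. We work on the event that $P_n\xi^2\le2$ and at least half of the $|\xi_i|$ are less than $1$. Its complement contributes $O(e^{-cn})$ to the expectations below.

The empirical measure $P_m$ of $m$ uniform points satisfies $\E W_2^2(P_m,P)\lesssim m^{-2/d}$ for $d\ge3$ \cite{GT}. The norms of a $2$-Lipschitz function in $L^2(P_m)$ and $L^2(P)$ differ by at most $2W_2(P_m,P)$. Apply this, given the noise, to each group $\{i:k-1\le|\xi_i|<k\}$, and sum over $k\ge1$ using the Gaussian tail. This gives
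\begin{equation}\label{e:norms}
\E P_n[(1+\xi^2)g^2]\lesssim T^2\lesssim\E P_n[ug^2]+\ell^2 .
\end{equation}
In particular, Theorem~\ref{t:gen} applies with $t=CT$ to any bounded $W$.

\emph{Frequency decomposition.} Use a smooth Littlewood--Paley decomposition
\[
g=g_0+\sum_hg_h+O(\ell),
\]
where $h$ runs over the numbers $2^j\ell$ in $[\ell,\sqrt\ell)$. The piece $g_h$ has frequencies of order $1/h$, and $g_0$ has frequencies $\lesssim\ell^{-1/2}$. Since $g$ is $2$-Lipschitz, the remainder is uniform and $|g_h|\lesssim h$. Also $\sum_h\|g_h\|^2\lesssim\|g\|^2$, and all pieces have expectation zero.

The possible values of $g_h$ lie in a ball of radius $Ch$, for the uniform norm, in a space of dimension $\lesssim h^{-d}$. Round $g_h$ to a point $\psi_h$ of an $(\ell^2/h)$-net of these values. The entropy of $\psi_h$ is $\lesssim h^{-d}\log(2h/\ell)$, and $|\E\psi_h|\le\ell^2/h$.

Take $W=\theta\ell h^{-2}\psi_h$ with $\theta$ small, so that $|W|\lesssim\theta\ell/h$. The field $\eta$ associated with $W$ satisfies $\|\eta\|\lesssim h\|W\|$. Apply Theorem~\ref{t:gen} and Lemma~\ref{l:resp}, and divide by $\theta\ell h^{-2}$:
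\[
\E P_n[ug_hg]\lesssim\theta\,\E\|\psi_h\|^2+\frac{\ell^2}hT+\theta^{-1}\Big(\ell h^2+T\ell\,(h/\ell)^{2-d/2}\sqrt{\log(2h/\ell)}\Big).
\]
For $g_0$, round to accuracy $\ell$, which costs entropy $\lesssim\sqrt n\log n$. Take $W$ to be $\theta$ times the rounded function, and zero off our event. The trivial bound on $S$ gives
\[
\E P_n[ug_0g]\lesssim\theta T^2+\ell T+\theta^{-1}Tn^{-1/4}\sqrt{\log n}.
\]
Sum these bounds, use \eqref{e:norms}, and choose $\theta$ small enough to absorb $\theta T^2$. The result is
\[
T\lesssim\ell\sum_{2^j\le\ell^{-1/2}}2^{j(2-d/2)}\sqrt{1+j}\;+\;n^{-1/4}\sqrt{\log n}.
\]
For $d\ge5$ this is $O(\ell)$. For $d=3,4$ it is $O(n^{-1/4}\log^{3/2}n)$.

\emph{Lower bound.} Let $\Lip(f^*)\le\frac12$, put $\rho_i=\min(\delta_i/2,\ell)$, and set $\varphi=\frac12\sum_i\sgn(\xi_i)(\rho_i-\dist(\cdot,X_i))_+$. Then $f^*+\varphi\in\F$, so
\[
\E P_n\xi g\ge\E J(\hf)\ge\E J(f^*+\varphi)\gtrsim\ell .
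\]
On the other hand, $|g(X_i)|$ exceeds the average of $|g|$ over $B(X_i,\epsilon\ell)$ by at most $2\epsilon\ell$. Hence
\begin{equation}\label{e:low}
P_n|\xi g|\le\|g\|\,\|Z\|+2\epsilon\ell\,P_n|\xi|,\qquad Z=\frac1n\sum_i|\xi_i|\frac{\mathbf 1_{B(X_i,\epsilon\ell)}}{P(B(X_i,\epsilon\ell))}.
\end{equation}
Since $\E\|Z\|^2\lesssim\epsilon^{-d}$, a small constant $\epsilon$ gives $V\gtrsim\ell^2$.

\emph{Constant $f^*$.} The midpoint of the largest and smallest Lipschitz extensions of the fitted values is an LSE. It is unbiased, by the symmetry $\xi\mapsto-\xi$, so its risk equals its variance. Any other LSE agrees with it on the design, and is therefore within $2W_2(P_n,P)$ of it in $L^2(P)$.
\end{proof}

\subsection{Rearranging a support function}

From now on $\F$ is the class of Section~\ref{s:app}, $D=d-1\ge5$ and $\ell=n^{-1/D}$. We use the following standard facts.

\paragraph{Convexity.}
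Let $I$ be the metric tensor of the sphere and $Af=\nabla^2f+fI$. A continuous $f$ is a support function exactly when $Af\succeq0$ in the sense of distributions. For smooth $f$, the tensor $Af$ is the Hessian of the $1$-homogeneous extension of $f$. For smooth $f\in\F$ we have $P\tr Af=D\,Pf\lesssim1$. Also $P\det Af\lesssim1$, this being a multiple of the surface area \cite{Sch}.

\paragraph{Entropy.}
Bronshtein's theorem \cite{Bro} bounds the uniform $\delta$-entropy of $\F$ by $C\delta^{-D/2}$. It bounds that of bounded Lipschitz convex functions on a $k$-dimensional cube by $C\delta^{-k/2}$. By Lemma~\ref{l:ch},
\begin{equation}\label{e:basic2}
\E\|\hf-f^*\|_n^2\le2\,\E P_n\xi\hf\lesssim\ell^2 .
\end{equation}

\paragraph{Smoothing.}
For small $r$, let $\mu_r$ be the probability measure on $SO(d)$ whose density is a fixed smooth bump function of $\|U-\mathrm{Id}\|_{HS}/r$, supported on rotations that move points by at most $r$. Put $K_rf=\int f\circ U\,d\mu_r(U)$. This operator preserves $\F$, and $AK_rf=\int U^*(Af)\,d\mu_r(U)$. It multiplies linear functions by $1-O(r^2)$, and spherical harmonics with eigenvalue $\lambda$ by $1-O(r^2\lambda)$. Its symmetric kernel $k_r$ satisfies $|\nabla^jk_r|\lesssim r^{-D-j}$, and $k_r(x,y)\gtrsim r^{-D}$ when $\dist(x,y)\le cr$.

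\paragraph{Deformations.}
Let $B$ be a positive definite operator on the tangent space at $y$, with determinant $1$ and condition number at most $\Lambda$. There is a measure-preserving diffeomorphism $\Phi$ with $\Phi(y)=y$ and $d\Phi(y)=B^{1/2}$, such that $\Phi$ and $\Phi^{-1}$ have $C^2$ norms $\lesssim\Lambda^C$. Indeed, take the time-one flow of a divergence-free field that vanishes at $y$, has derivative $\frac12\log B$ there, and has $C^3$ norm $\lesssim|\log B|$. For Lipschitz $F$ and smooth $\chi$, the chain and product rules give
\begin{equation}\label{e:rules}
\begin{aligned}
A(F\circ\Phi)&=\Phi^*(AF)+O\big(\Lambda^C(|F|+|\nabla F|)\circ\Phi\big),\\
A(\chi F)&=\chi AF+O\big(|\nabla\chi||\nabla F|+|\nabla^2\chi||F|\big).
\end{aligned}
\end{equation}

\medskip
Write $\langle f\rangle_r(x)$ for the average of $f$ over $B(x,30r)$, and define
\[
m_r[f]=1+r^{-2}\,|\langle f\rangle_r-f| .
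\]

\begin{lemma}\label{l:loc}
Let $f,f'\in\F$ and $r\le c$. Then $Pm_r[f]\lesssim1$. If $l\le f$ is linear with $l(x)=f(x)$, then on $B(x,10r)$,
\[
r^{-1}\sup|f'-l|+\Lip(f'-l)\lesssim r\,m_r[f](x)+r^{-1}\langle|f'-f|\rangle_r(x).
\]
\end{lemma}

\begin{proof}
We have $\langle l\rangle_r(x)=(1-O(r^2))f(x)$. Thus $\langle f\rangle_r-f\ge-Cr^2$. This function has integral zero, which proves the first claim. Also $\langle|f-l|\rangle_r(x)\lesssim r^2m_r[f](x)$. The $1$-homogeneous extension of $f'-l$ is convex on the tangent plane at $x$. For a convex function on a ball of radius $2r$, the supremum of its absolute value on the concentric ball of radius $r$, and $r$ times its Lipschitz constant there, are at most $C$ times its mean absolute value \cite[Section 6.3]{EG}.
\end{proof}

Fix scales $n^c\ell\le\rho\le b\le c$. Let $v$ be the point nearest to $\hf$ in a uniform $\rho^2$-net of $\F$, so that $v$ has entropy $\lesssim\rho^{-D}$. Define
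\[
\varphi=\hf-K_\rho v,\qquad G=AK_\rho v,\qquad m=m_\rho[v].
\]
By Lemma~\ref{l:loc} at scale $\rho$,
\begin{equation}\label{e:env}
A\varphi\succeq-G,\qquad|\varphi|\lesssim\rho^2m,\qquad|\nabla\varphi|\lesssim\rho m .
\end{equation}
The point is that these bounds depend on the data only through $v$. The next lemma makes $v$ independent of the sample while keeping the gain from fitting the noise.

\begin{lemma}\label{l:rough}
Let $f_0\in\F$ be deterministic and $M\ge1$. Put $\pi=P(m_b[f_0]>M)$ and $\epsilon^2=\E\|\hf-f_0\|^2$. There is a sample $\omega'$, independent of $v$, with
\[
\E P_n\xi\hf-\E P_n'\xi\varphi\lesssim\ell^2\Big[\sqrt\pi+\Big(\frac\rho\ell\Big)^{2-D/2}\,\frac b\rho\,\Big(M+\frac\epsilon{b^2}\Big)\log n\Big].
\]
\end{lemma}

\begin{proof}
The second part of Lemma~\ref{l:ch} gives $\E P_n\xi K_\rho v\lesssim\ell^2(\rho/\ell)^{2-D/2}$. Let $\theta=\mathbf 1\{m_b[f_0]\le M\}$. By the first part, $(1-\theta)\varphi$ contributes $O(\ell^2\sqrt\pi)$ for either sample. Lemma~\ref{l:loc} at scale $b$ gives
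\[
\theta|\varphi|\lesssim\rho\big(Mb+b^{-1}\langle|\hf-f_0|\rangle_b\big).
\]
Outside an event of probability $n^{-10}$, we have $\max_i\xi_i^2\lesssim\log n$ and all balls of radius $30b$ have empirical measure $\lesssim b^D$. On that good event, $\|\langle|f|\rangle_b\|_n\lesssim\|f\|$ for every $f$. So Lemma~\ref{l:dec} applies to $\Gamma=\xi\theta\varphi$ with $t=C\rho(Mb+\epsilon/b)\sqrt{\log n}$ and $\sqrt{H/n}\lesssim(\rho/\ell)^{-D/2}$.
\end{proof}

For $\rho\le s\le b$, put $v_s=K_sK_\rho v$, $G_s=Av_s$ and $\chi_y=k_s(\cdot,y)$. We write $B:G=\tr(BG)$.

\begin{lemma}[Rearrangement]\label{l:re}
Let $\omega'$ be independent of $v$. For each value of $v$, choose a set $\Omega$ and, for $y\in\Omega$, positive definite operators $B_y$ with determinant $1$ and condition number at most $\Lambda$. There is a function $\varphi_1$, depending on a sample $\omega''\sim Q^n$, such that
\[
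\E P_n''\xi\varphi_1=\E P_n'[\xi\varphi\,K_s\mathbf 1_\Omega],\qquad|\varphi_1|\lesssim\rho^2,\qquad|\nabla\varphi_1|\lesssim\Lambda^C\rho,\qquad A\varphi_1\succeq-\lambda I,
\]
where
\[
\lambda=\frac1D\,\E\int_\Omega B_y:G_s(y)\,dP(y)+C\Lambda^C\Big(\frac\rho s+s\Big).
\]
\end{lemma}

\begin{proof}
Draw $y\sim P$ and a Haar rotation $U$, independently of everything else. Let $\Phi_y$ be the deformation associated with $B_y$, or the identity if $y\notin\Omega$, and put $\Phi=\Phi_y\circ U$. The sample $\omega''=(\Phi^{-1}X_i',\xi_i')_{i\le n}$ has law $Q^n$ given $(v,y,U)$, so it is independent of this triple. Define
\[
F=\mathbf 1_\Omega(y)\,(\chi_y\varphi)\circ\Phi,\qquad\varphi_1=\E[F\mid\omega''].
\]
Since $P_n''\xi F=\mathbf 1_\Omega(y)P_n'[\xi\chi_y\varphi]$, averaging over $y$ gives the first identity. By \eqref{e:rules} and \eqref{e:env},
\[
AF\succeq-\mathbf 1_\Omega(y)\,\Phi^*(\chi_yG)-C\Lambda^C(e_y\circ\Phi)\,I,\qquad e_y=m\,\big(\rho\chi_y+\rho|\nabla\chi_y|+\rho^2|\nabla^2\chi_y|\big).
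\]
The right side is a function of $(v,y,U)$, so its conditional mean given $\omega''$ is its unconditional mean. That mean is rotation invariant. It is therefore a constant multiple of $I$, determined by its integrated trace.

We have $\int Pe_y\,dP(y)\lesssim\rho/s$. Let $\tilde B=(d\Phi_y\,d\Phi_y^{\top})\circ\Phi_y^{-1}$. This field equals $B_y$ at $y$ and has $C^1$ norm $\lesssim\Lambda^C$. As $\Phi$ preserves $P$ and $G\succeq0$,
\[
P\tr\Phi^*(\chi_yG)=\int(\tilde B:G)(U'y)\,d\mu_s(U')=B_y:G_s(y)+O\big(\Lambda^Cs\tr G_s(y)\big).
\]
This gives $\lambda$. The bounds on $\varphi_1$ and $\nabla\varphi_1$ follow from \eqref{e:env} by the same averaging, because $Pm\lesssim1$.
\end{proof}

Finally, place disjoint smooth bumps at the design points, with radii $\rho_i=\min(\delta_i/2,\ell)$ and heights $c\rho_i^2\sgn\xi_i$. Their sum $\varphi_0$ satisfies
\begin{equation}\label{e:bump}
A\varphi_0\succeq-I,\qquad|\varphi_0|\le\ell^2,\qquad|\nabla\varphi_0|\le\ell,\qquad\E P_n\xi\varphi_0\gtrsim\ell^2 .
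\end{equation}

\subsection{Proof of Theorem \ref{t:conv}}

Let $b=n^{-1/(D+4)}$, so that the minimax rate is $b^4=b^{-D}/n$. Because $D>4$, both $\ell/b$ and $b^2/\ell$ are negative powers of $n$. Corollary~\ref{c:comp}, applied with a $b^2$-net of $\F$, gives the preliminary bound
\begin{equation}\label{e:prelim}
V+\E\|g\|_n^2\lesssim b^4\log n .
\end{equation}
Set
\[
M=n^\alpha,\qquad\sigma=M^{-N},\qquad s=\sigma b,\qquad\rho=\sigma^2b .
\]
The exponents $C$ in the factors $M^C$ below depend only on $D$. We first choose $N$ so large that every term $M^C\sigma$ is at most $1/M$. We then choose $\alpha>0$ small in terms of $N$ and $D$.

For smooth $f\in\F$, put $\A(f)=P(\det Af)^{1/D}$. This functional is concave, so smoothing can only increase it. We show that it hardly increases when we smooth the LSE.

\begin{proposition}\label{p:main}
Let $b\le r\le Mb$ and $v_r=K_rv_s$. Uniformly in $f^*\in\F$,
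\[
\E[\A(v_r)-\A(v_s)]\lesssim M^{-1/D}.
\]
\end{proposition}

\begin{proof}
For a large constant $C_1$, define
\[
\mathcal K=\{\phi:\ A\phi\succeq-I,\ |\phi|\le M^{C_1}\rho^2,\ |\nabla\phi|\le M^{C_1}\rho\},\qquad\kappa=\E\max_{\phi\in\mathcal K}P_n\xi\phi .
\]
By Lemma~\ref{l:ch} and \eqref{e:bump}, $\kappa\asymp\ell^2$. We bound $\E P_n\xi\hf$ from both sides.

\emph{Step 1: upper bound.} Apply Lemma~\ref{l:rough} with $f_0=\bar f$. Here $\pi\lesssim1/M$, and $\epsilon\lesssim b^2\sqrt{\log n}$ by \eqref{e:prelim}. For small $\alpha$ we get
\[
\E P_n\xi\hf\le\E P_n'\xi\varphi+C\ell^2M^{-1/2}.
\]
Let $\Omega=\{\tr G_s\le M\}$, whose complement has measure $\lesssim1/M$. By Lemma~\ref{l:ch}, applied given $v$, replacing $\varphi$ by $\varphi K_s\mathbf 1_\Omega$ costs $O(\ell^2M^{-1/2})$.

Use Lemma~\ref{l:re} with $B_y=(\det T)^{1/D}T^{-1}$, where $T=G_s(y)+I/M$. Then $\Lambda\lesssim M^2$ and
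\[
\tfrac1D\,B_y:G_s\le(\det T)^{1/D}\le(\det G_s)^{1/D}+CM^{-1/D}(1+\tr G_s).
\]
So we may increase $\lambda$ to $\E\A(v_s)+CM^{-1/D}$, and then $\varphi_1/\lambda\in\mathcal K$. Hence
\begin{equation}\label{e:up}
\E P_n\xi\hf\le\kappa\,\E\A(v_s)+C\ell^2M^{-1/D}.
\end{equation}

\emph{Step 2: a smoother body close to $v$.} Let $G_r=Av_r$, and now let
\[
\Omega=\{y:\ m_r[v](y)\le M,\ G_r(y)\succeq I/M\}.
\]
Write $a_y=(\det G_r(y))^{1/D}$. On $\{m_r[v]>M\}$ use H\"older's inequality and $P\det G_r\lesssim1$. On the rest of the complement of $\Omega$ use $a_y\le M^{-1/D}(\tr G_r)^{1-1/D}$. This gives
\begin{equation}\label{e:omega}
\int_\Omega a_y\,dP(y)\ge\A(v_r)-CM^{-1/D}.
\end{equation}
For $y\in\Omega$, Lemma~\ref{l:loc} and the kernel bounds give $|G_r|\lesssim M$ and $|\nabla G_r|\lesssim M/r$ on $B(y,r)$. In particular, $G_r\succeq I/(2M)$ on $B(y,2s)$.

Let $L$ and $L_r$ be the bodies with support functions $v$ and $v_r$. Let $f_1$ be the support function of
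\[
L_r\cap(L+CMr^2B_d).
\]
We have $v_r=\int v\circ U\,d\mu(U)$, where $\mu$ is supported within $3r$ of the identity and $\int U^\top d\mu=c_r\mathrm{Id}$ with $c_r=1-O(r^2)$. So the intersection contains $c_rL$, and $\|f_1-v\|_\infty\lesssim Mr^2$.

We claim that $f_1=v_r$ on $B(y,2s)$ for $y\in\Omega$. Let $z(x)$ denote a support point of $L$ in direction $x$. For $x\in B(y,2s)$, the support point of $L_r$ is $\int U^\top z(Ux)\,d\mu$. It differs from the point $\int z(Ux)\,d\mu$ of $L$ by
\[
\int(U^\top-\mathrm{Id})\big(z(Ux)-z(y)\big)\,d\mu+(c_r-1)z(y).
\]
This is $O(Mr^2)$, since $|z(Ux)-z(y)|\lesssim Mr$ by Lemma~\ref{l:loc}. So the support point lies in the intersection, which proves the claim.

\emph{Step 3: lower bound.} Choose a maximizer $\phi_\omega\in\mathcal K$ in the definition of $\kappa$. By averaging over rotations we may take it to be equivariant, and then $\E P_n[\xi\chi\phi_\omega]=\kappa P\chi$ for every deterministic $\chi$.

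Let $\omega'$ be a sample independent of $v$. For $y\in\Omega$, let $\Phi_y$ be the deformation associated with $G_r(y)/a_y$, so that $a_y\Phi_y^*I=G_r$ at $y$. Let $\Phi_y\omega'$ be the sample with design points $\Phi_yX_i'$, and set
\[
\varphi_2=\int_\Omega a_y\,\chi_y\cdot(\phi_{\Phi_y\omega'}\circ\Phi_y)\,dP(y).
\]
Then $\E P_n'\xi\varphi_2=\kappa\,\E\int_\Omega a_y\,dP$ and $|\varphi_2|\le M^C\rho^2$.

The function $\varphi_2$ is supported within distance $s$ of $\Omega$. On $B(y,s)$ we have $a_y\Phi_y^*I=G_r+O(M^Cs/r)$. Since $\rho/s$ and $s/r$ are at most $\sigma$, \eqref{e:rules} gives
\[
A\varphi_2\succeq-(1+M^C\sigma)\,G_r .
\]
As $f_1=v_r$ near the support of $\varphi_2$, the function $f_1+(1-1/M)\varphi_2$ is a support function. Multiplying it by $1-M^C\rho^2$ gives $f_2\in\F$ with $\|f_2-v\|_\infty\le M^Cb^2$. The function $f_1$ is independent of $\omega'$, so \eqref{e:omega} yields
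\[
\E P_n'\xi f_2\ge\kappa\,\E\A(v_r)-C\ell^2M^{-1/D}.
\]
By \eqref{e:basic2} and \eqref{e:prelim}, $\|\bar f-f^*\|\lesssim\ell$. By \eqref{e:prelim} again, both $\E P_n(\hf-f^*)^2$ and $\E P_n'(f_2-f^*)^2$ equal
\[
\|\bar f-f^*\|^2+O(M^Cb^2\ell).
\]
For small $\alpha$ the error is $O(\ell^2/M)$. Finally, $\E J(\hf)=\E\max_fJ'(f)\ge\E J'(f_2)$. Therefore
\[
\E P_n\xi\hf\ge\kappa\,\E\A(v_r)-C\ell^2M^{-1/D}.
\]
Compare this with \eqref{e:up} and divide by $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Put $\tau=M^{-1/(32D^3)}$ and $r=b\tau^{-D}$. For $y$ on the sphere and a rotation $U$, write $G^U=(U^*G_s)(y)$. Then $G_r(y)=\int G^Ud\mu_r(U)$, and by concavity
\[
\Delta(y)=(\det G_r(y))^{1/D}-\int(\det G^U)^{1/D}d\mu_r(U)\ge0 .
\]
Proposition~\ref{p:main} says that $\E P\Delta\lesssim M^{-1/D}$. Call $y$ \emph{good} if $m_r[v](y)\le1/\tau$ and $\Delta(y)\le M^{-1/(2D)}$. The expected measure of the other points is $\lesssim\tau$. We show that near a good point $\hf$ is close to a sum of functions of $D-1$ variables.

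\emph{Step 1: a small mixed derivative.} Let $y$ be good. Use an orthonormal eigenbasis $e_1,\dots,e_D$ of $G_r(y)$, with eigenvalues $\lambda_1\le\dots\le\lambda_D\lesssim1/\tau$. We claim that
\begin{equation}\label{e:mixed}
\int|G^U_{12}|\,d\mu_r\lesssim\tau^{-1}\Delta(y)^{1/4}.
\end{equation}
If $\lambda_1\le\sqrt\Delta$, this follows from $|G^U_{12}|^2\le G^U_{11}G^U_{22}$ and Cauchy--Schwarz. Otherwise put $T=G_r^{-1/2}G^UG_r^{-1/2}$, which has mean $I$. The stable form of the AM--GM inequality gives
\[
\tfrac1D\tr T-(\det T)^{1/D}\gtrsim T_{12}^2/\tr T .
\]
Hence $\int T_{12}^2/\tr T\,d\mu_r\lesssim\Delta/\lambda_1\le\sqrt\Delta$. Cauchy--Schwarz and $G_{12}^U=\sqrt{\lambda_1\lambda_2}\,T_{12}$ now give \eqref{e:mixed}.

\emph{Step 2: separation of variables.} Let $F(z)=v_s(y+\sum_jz_je_j)$ on the cube $[-cr,cr]^D$, using the homogeneous extension. The number $G^U_{12}$ is the Hessian of this extension at $Uy$, evaluated at $(Ue_1,Ue_2)$. Replacing these vectors by $(e_1,e_2)$ changes it by $O(r\tr G^U)$. By \eqref{e:mixed} and the lower bound on $k_r$, the average of $|\partial_1\partial_2F|$ over the cube is $\lesssim\tau^{-1}(\Delta^{1/4}+r)$.

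Let $z^1$, $z^2$ and $z^{12}$ denote $z$ with the indicated coordinates set to zero, and put
\[
\square F(z)=F(z)-F(z^1)-F(z^2)+F(z^{12})=\int_0^{z_1}\!\!\int_0^{z_2}\partial_1\partial_2F .
\]
The average over $z_3,\dots,z_D$ of $\sup_{z_1,z_2}|\square F|$ is $\lesssim r^2\tau^{-1}(\Delta^{1/4}+r)$. By Lemma~\ref{l:loc}, $F$ minus an affine function is $(Cr/\tau)$-Lipschitz, and hence so is $\square F$. These two facts imply
\[
\sup|\square F|\lesssim r^2\tau^{-1}(\Delta^{1/4}+r)^{1/(D-1)}\lesssim b^2\tau^{-2D-1}M^{-1/(8D^2)}\le\tau b^2 .
\]
Moreover, $|\hf-v_s|\lesssim sr/\tau\le\tau b^2$ on $B(y,r)$.

So on the cube, up to an error $C\tau b^2$, the extension of $\hf$ is an affine function plus a signed sum of three convex functions of at most $D-1$ variables. These three functions are bounded by $Cr^2/\tau$ and are $(Cr/\tau)$-Lipschitz. By Bronshtein's theorem they can be specified to accuracy $\tau b^2$ with entropy $\lesssim(r/(\tau b))^{D-1}$. Specifying $y$, the basis and the affine function to accuracy $1/n$ adds $O(\log n)$.

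\emph{Step 3: compression.} Partition the sphere into cells of measure $\asymp r^D$ and diameter at most $c'r$, with $c'$ small. On each cell that contains a good point, define $\psi$ by Step 2. The total entropy is
\[
\lesssim r^{-D}\big[(r/(\tau b))^{D-1}+\log n\big]\lesssim\tau b^{-D}.
\]
On the other cells, let $\psi$ be the point nearest to $\hf$ in a uniform $(\tau^{-1/4}b^2)$-net of $\F$. This adds entropy $\lesssim\tau^{D/8}b^{-D}$. Truncate $\psi$ to $[-2,2]$.

The cells of the second kind have expected total measure $\lesssim\tau$. The same holds for their empirical measure, since with probability at least $1-n^{-10}$ every cell has empirical measure at most twice its measure. Thus Corollary~\ref{c:comp} applies with $\delta^2\lesssim\tau^{1/2}b^4$ and $H\lesssim\tau^{1/2}b^{-D}$. We conclude that $V\lesssim\tau^{1/2}b^4\log n$, and $\tau$ is a negative power of $n$.
\end{proof}

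\subsection{Proof of Theorem \ref{t:ball}}

Let $f^*=1$, $\epsilon^2=\E\|\hf-1\|^2$ and $e=\E P_n\xi\hf$. By \eqref{e:basic2} and \eqref{e:bump}, $e\asymp\ell^2$. Lemma~\ref{l:loc} with $f=1$ gives $|\hf-1|\lesssim\langle|\hf-1|\rangle_r+r^2$. Take $r$ to be a small multiple of $\ell$ and argue as in \eqref{e:low}. This gives the lower bound $\epsilon^2\gtrsim\ell^4$.

For the upper bound we choose new scales:
\[
R=n^{4/(D^2+3D+4)},\qquad b=\ell R,\qquad\rho=\ell R^{4/D},\qquad\eta=\rho/b,\qquad\Theta=1+\epsilon/b^2 .
\]
Direct calculation shows that $\eta$ is a negative power of $n$ and that
\[
b^4\eta=b^{-D}/n=R^{-D},\qquad(\rho/\ell)^{2-D/2}=\eta^2,\qquad b\le\eta,\qquad\rho^4\le\ell^2\eta .
\]
The bound to be proved is $\epsilon^2\lesssim R^{-D}\log^2n$.

\emph{Step 1: the curvature is nearly isotropic.} Let $\rho\le s\le b$. Write $G_s^0$ for the traceless part of $G_s$, and put
\[
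\mathcal I_s=P\,\frac{|G_s^0|^2}{1+\tr G_s}.
\]
Lemma~\ref{l:rough} with $f_0=1$ and $M=1$ gives $\E P_n'\xi\varphi\ge e-C\ell^2\Theta\eta\log n$. Apply Lemma~\ref{l:re} with $\Omega$ the whole sphere and
\[
B_y=\exp\big(-\theta G_s^0/(1+\tr G_s)\big),
\]
for a small constant $\theta$. Taylor expansion gives $B_y:G_s\le\tr G_s-\frac\theta2|G_s^0|^2/(1+\tr G_s)$. Since $P\tr G_s=D\,Pv$,
\[
\lambda\le1+\epsilon-c\,\E\mathcal I_s+C(\rho/s+s).
\]
Let $\lambda'=\max(\lambda,\frac12)$. Then $1+\varphi_1/\lambda'\in\F$, so the optimality of $\hf$ gives
\[
e\ge\E J(\hf)\ge(e-C\ell^2\Theta\eta\log n)/\lambda'-C\rho^4 .
\]
Hence $1-\lambda'\lesssim\Theta\eta\log n$. Also $\epsilon\le\Theta b^2\le\Theta\eta$, and $\mathcal I_s\lesssim1$, which covers the case $\lambda<\frac12$. We obtain
\begin{equation}\label{e:iso}
\E\mathcal I_s\lesssim\Theta\eta\log n+\rho/s .
\end{equation}

\emph{Step 2: the high frequencies are small.} Let $r=Lb$, where $L\ge1$ is a constant to be chosen, and let $a=\langle|\hf-1|\rangle_r$. The implicit constants below do not depend on $L$. Lemma~\ref{l:loc} gives $|G_s|\lesssim s^{-1}(r+a/r)$. Splitting according to whether $a\le r^2$,
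\[
\|G_s^0\|^2\lesssim(r/s)\,\mathcal I_s+\|\hf-1\|^2/(rs)^2 .
\]
Sum over $s=2^j\rho\le b$ and use \eqref{e:iso}:
\[
\sum_ss^4\,\E\|G_s^0\|^2\lesssim Lb^4\Theta\eta\log n+L^{-2}\epsilon^2 .
\]
Let $f_k$ denote the component of $f$ with Laplace eigenvalue $\lambda_k$. Bochner's formula reads
\[
\|(Af)^0\|^2=(1-1/D)\sum_k\lambda_k(\lambda_k-D)\|f_k\|^2 .
\]
The multiplier of $K_sK_\rho$ is at least $\frac12$ for $\lambda_k\le c/s^2$. So the sum above controls the squared norm of the part of $v$ with $c/b^2<\lambda_k\le c/\rho^2$. The part with $\lambda_k>c/\rho^2$ has mean squared norm $\lesssim\rho^2\E\|\nabla v\|^2\lesssim\eta^2b^4\Theta^2$, again by Lemma~\ref{l:loc}. If $\Pi$ is the projection onto the eigenvalues $\lambda_k\le c/b^2$, then
\[
\E\|\hf-\Pi v\|^2\lesssim\delta^2:=L\eta\,(b^4+\epsilon^2)\log n+L^{-2}\epsilon^2 .
\]

\emph{Step 3: the variance.} The range of $\Pi$ has dimension $\lesssim b^{-D}$. Round $\Pi v$ to accuracy $1/n$, and let $\psi$ be the $L^2(P)$ projection of the result onto $\F$. Then $\psi$ has entropy $\lesssim b^{-D}\log n$, and $\E\|\hf-\psi\|^2\lesssim\delta^2$.

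Partition the sphere into cells of diameter at most $\rho$ and measure $\asymp\rho^D$. With probability at least $1-n^{-10}$, the empirical measure of each cell is within a factor $2$ of its measure. Lemma~\ref{l:loc} at scale $b$ bounds the oscillation of functions in $\F$ on the cells. Hence, for all $f,f'\in\F$, each of $\|f-f'\|$ and $\|f-f'\|_n$ is at most twice the other plus
\begin{equation}\label{e:cells}
C\eta\,\big(b^2+\|f-1\|+\|f'-1\|\big).
\end{equation}
So $\E\|\hf-\psi\|_n^2\lesssim\delta^2$ as well, and Corollary~\ref{c:comp} gives
\[
V+\E\|g\|_n^2\lesssim\delta^2+R^{-D}\log^2n .
\]

\emph{Step 4: the bias.} First let $\hf$ be the largest LSE. It is rotation equivariant, so $\bar f$ is constant. The optimality condition $P_n[(Y-\hf)(f-\hf)]\le0$, applied with $f=0$ and $f=2$, gives
\[
|P_n(\hf-1)-P_n\xi|\le P_n\xi(\hf-1).
\]
Thus $|\bar f-1|\le e+\E\|g\|_n$, and
\[
\epsilon^2\lesssim\ell^4+\delta^2+R^{-D}\log^2n .
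\]
Choose $L$ to be a large constant. For large $n$, the multiples of $\epsilon^2$ in $\delta^2$ are absorbed into the left side, leaving $\epsilon^2\lesssim R^{-D}\log^2n$. Any other LSE agrees with the largest one on the design, so \eqref{e:cells} gives the same bound for it. \qed

\end{document}
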